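% Claude. Autonomous unpublished manuscript
\input amstex
\magnification=\magstep1
\baselineskip=13pt
\documentstyle{amsppt}
\vsize=8.7truein \CenteredTagsOnSplits \NoRunningHeads
\def\EE{\bold{E}\thinspace}
\def\tr{\operatorname{trace}}
\def\KK{\Cal{K}}

\topmatter
\title Products of quadratic forms and integration by parts \endtitle
\keywords quadratic forms, Gaussian measure, complex zeros, integration by parts, algorithm \endkeywords
\abstract
We give a short proof of the following theorem of Barvinok. Let $q_1, \ldots, q_m$ be real quadratic forms on ${\Bbb R}^n$, each involving at most $r$ variables, sharing variables with at most $r$ of the others, and bounded in absolute value by $\|x\|^2/r$. Then the Gaussian expectation of $(1+\omega q_1) \cdots (1+\omega q_m)$ is non-zero for all complex $\omega$ with $|\omega| \leq \gamma$. The proof consists of one integration by parts and one induction, and gives $\gamma=1/6$ in place of the original $0.151$. The same recursion yields a deterministic algorithm approximating the expectation, in quasi-polynomial time in general and in polynomial time if $r$ is fixed.
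\endabstract
\subjclass 60E15, 68Q25, 68W25, 82B20 \endsubjclass
\endtopmatter

\document

\head 1. Introduction and main results \endhead

A product of $m$ quadratic polynomials in $n$ variables takes little space to write down, but it may have exponentially many monomials, so one cannot afford to integrate it term by term. Barvinok \cite{Ba20a} found a class of such products whose Gaussian integrals can nevertheless be approximated deterministically in quasi-polynomial time. His main theorem says that the integral, as a function of a complex parameter, has no zeros in a disc of fixed radius. The algorithm then comes from the interpolation method, see \cite{Ba16}.

In this paper, we prove the theorem by adding the factors to the product one at a time, while keeping track of the matrix of second moments. We use nothing beyond integration by parts and the basic properties of the operator norm.

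\subhead (1.1) Gaussian expectations \endsubhead
We treat $x \in {\Bbb R}^n$ as a column vector with coordinates $x_1, \ldots, x_n$, transpose $x^T$ and Euclidean length $\|x\|$. For a polynomial $f: {\Bbb R}^n \longrightarrow {\Bbb C}$, we write
$$\EE f = \frac{1}{(2\pi)^{n/2}} \int_{{\Bbb R}^n} f(x) e^{-\|x\|^2/2} \ dx.$$
Expectations of matrices are taken entry by entry.

The next two results are Theorems 1.2 and 1.3 of \cite{Ba20a}, where they are proved for $|\omega| \leq e^{-1/2}/4 \approx 0.1516$. The first one assumes nothing about the way the forms overlap.

\proclaim{(1.2) Theorem} If real quadratic forms $q_1, \ldots, q_m$ on ${\Bbb R}^n$ satisfy
$$|q_k(x)| \ \leq \ \frac{\|x\|^2}{\max\{m, n\}} \quad \text{for all} \quad x \quad \text{and} \quad k,$$
then
$$\EE \prod_{k=1}^m (1+\omega q_k) \ne 0 \quad \text{whenever} \quad \omega \in {\Bbb C} \quad \text{and} \quad |\omega| \leq \frac{1}{6}.$$
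\endproclaim

For a positive integer $r$, we call a family $q_1, \ldots, q_m$ {\it $r$-sparse} if every $q_k$ involves at most $r$ of the variables $x_1, \ldots, x_n$ and shares a variable with at most $r$ forms $q_j$, $j \ne k$. The main theorem is as follows.

\proclaim{(1.3) Theorem} If an $r$-sparse family $q_1, \ldots, q_m$ of real quadratic forms on ${\Bbb R}^n$ satisfies
$$|q_k(x)| \ \leq \ \frac{\|x\|^2}{r} \quad \text{for all} \quad x \quad \text{and} \quad k,$$
then
$$\EE \prod_{k=1}^m (1+\omega q_k) \ne 0 \quad \text{whenever} \quad \omega \in {\Bbb C} \quad \text{and} \quad |\omega| \leq \frac{1}{6}.$$
\endproclaim

The only earlier proof known to us is that of \cite{Ba20a}. It writes the generating function of the moments of $q_1, \ldots, q_m$ as a power of a determinant, expands its logarithm into traces, and isolates the square-free terms by integrating over a torus. This identifies the expectation with the independence polynomial of a graph whose vertices are tuples of indices. A count of tuples then verifies the Koteck\'y - Preiss condition \cite{KP86}, and non-vanishing is quoted from the theory of cluster expansions. Our proof needs neither an expansion of the integral nor a non-vanishing criterion. It is contained in full in Lemma 3.1 and Section 3.2.

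The recursion behind the proof also computes the expectation, so that the algorithm of \cite{Ba20a} can be replaced by one that does not use interpolation. We say that $\widetilde{Z}>0$ approximates $Z>0$ {\it within relative error $\epsilon$} if $|\ln \widetilde{Z} - \ln Z| \leq \epsilon$, and we measure time by the number of arithmetic operations.

\proclaim{(1.4) Theorem} If an $r$-sparse family $q_1, \ldots, q_m$ of real quadratic forms on ${\Bbb R}^n$ satisfies
$$|q_k(x)| \ \leq \ \frac{\|x\|^2}{6r} \quad \text{for all} \quad x \quad \text{and} \quad k,$$
then $\EE \prod_{k=1}^m (1+q_k)$ is positive. Given the forms and $0 < \epsilon < 1$, a deterministic algorithm approximates it within relative error $\epsilon$ in time
$$n^{O(1)} \left(\frac{m}{\epsilon}\right)^{O(\ln \Delta)}, \quad \text{where} \quad \Delta=\min\{r+1,\ m\}$$
and the implied constants are absolute.
\endproclaim

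Since $\Delta \leq m$, this implies the bound $n^{O(1)} m^{O(\ln m - \ln \epsilon)}$ of \cite{Ba20a}. For a fixed $r$, the time is polynomial in $n$, $m$ and $1/\epsilon$.

Section 2 describes where the ingredients come from and gives an application. The proofs do not depend on it. Theorems 1.2 and 1.3 are proved in Section 3, and Theorem 1.4 in Section 4.

\head 2. Connections and an application \endhead

\subhead (2.1) Gaussian integrals \endsubhead
The integration by parts formula that we use is often called Stein's lemma \cite{St81}. Recursions for the expectation of a product of quadratic forms in Gaussian variables are well known in statistics, see \cite{Gh96} and \cite{BU10}. Lemma 3.1 is a recursion of this kind, and we claim no novelty for the identities themselves. Our observation is that in matrix form they can be estimated directly, by induction.

Barvinok later proved by inductive arguments that two other types of Gaussian integrals are non-zero. In \cite{Ba20b}, the factors are $\sin^2 q_k/q_k^2$, and the induction is preceded by the expansion of a determinant into traces. In \cite{Ba26}, the factors are $e^{\phi_k}$ with Lipschitz functions $\phi_k$. That setting does not contain Theorem 1.3, since $1+\omega q_k$ may have zeros in ${\Bbb R}^n$.

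\subhead (2.2) Ratios of partition functions \endsubhead
A standard way to show that a partition function is non-zero is to bound, by induction, its relative change when one element is deleted, see \cite{Do96} and Section 4.1 of \cite{PR22}. The closest argument to ours is the inductive proof by Bissacot, Fern\'andez and Procacci \cite{B+10} of the criterion of Gruber and Kunz \cite{GK71}. There, deleting an element produces a sum over all polymers containing it. That criterion, applied to the expansion of \cite{Ba20a}, would also improve the constant $0.151$. What we gain from the matrix of second moments is that polymers never appear: a set is compared only with its subsets having one element fewer.

The idea of approximating a partition function by truncating a contracting recursion for ratios is the correlation decay method, see \cite{We06} for independent sets and \cite{B+07} for matchings. Section 4 follows that scheme, with matrices in place of numbers. A different route to polynomial time for problems of bounded degree, within the interpolation method, is due to Patel and Regts \cite{PR17}.

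\subhead (2.3) Repelling particles \endsubhead
Let $E$ be the edge set of a graph with vertices $1, \ldots, s$ and degrees at most $D$, and let $x=(v_1, \ldots, v_s)$ with $v_i \in {\Bbb R}^d$. In \cite{Ba20a}, the expectation
$$\EE \prod_{\{i, j\} \in E} \left(1+\alpha \|v_i - v_j\|^2\right) \tag2.3.1$$
is studied as a partition function of $s$ repelling particles. The forms $\alpha\|v_i-v_j\|^2$ make an $r$-sparse family with $r=2\max\{d, D\}$, and $\|v_i-v_j\|^2 \leq 2\|x\|^2$. Hence, for fixed $d$ and $D$, Theorem 1.4 approximates (2.3.1) in polynomial time whenever $0 \leq \alpha \leq 1/(12r)$.

\head 3. Proofs of Theorems 1.2 and 1.3 \endhead

Every family of $m$ forms on ${\Bbb R}^n$ is $r$-sparse with $r=\max\{m, n\}$, so Theorem 1.2 follows from Theorem 1.3.

We write $S-j$ for $S \setminus \{j\}$ and $I$ for the $n \times n$ identity matrix. For a complex $n \times n$ matrix $X$, let $\|X\|$ be its norm as an operator on ${\Bbb C}^n$ with the standard Hermitian structure.

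\proclaim{(3.1) Lemma} Let $A_1, \ldots, A_m$ be complex symmetric $n \times n$ matrices. For a set $S \subset \{1, \ldots, m\}$, we define a polynomial $P_S$, a number $Z_S$ and an $n \times n$ matrix $M_S$ by
$$P_S(x)=\prod_{j \in S} \left(1+x^T A_j x\right), \quad Z_S=\EE P_S \quad \text{and} \quad M_S=\EE \left(P_S \thinspace x x^T\right),$$
where $P_{\emptyset}=1$. Then
$$Z_S=Z_{S-j} + \tr\left(A_j M_{S-j}\right) \quad \text{for every} \quad j \in S \tag3.1.1$$
and
$$M_S=Z_S I + 2 \sum_{j \in S} A_j M_{S-j}. \tag3.1.2$$
\endproclaim

\demo{Proof} We get (3.1.1) by taking the expectation of
$$P_S=P_{S-j} + P_{S-j} \tr\left(A_j x x^T\right).$$
Integrating by parts in $x_a$, we have $\EE(x_a f)=\EE(\partial f/\partial x_a)$ for every polynomial $f$. For $f=x_b P_S$, the product rule gives
$$\EE\left(x_a x_b P_S\right)=\delta_{ab} Z_S + 2\sum_{j \in S} \EE\bigl( (A_j x)_a \thinspace x_b \thinspace P_{S-j}\bigr),$$
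which is the $(a,b)$-th entry of (3.1.2).
{\hfill \hfill \hfill} \qed
\enddemo

\subhead (3.2) Proof of Theorem 1.3 \endsubhead
Let $A_k$ be the symmetric matrix such that $\omega q_k(x)=x^T A_k x$. It is $\omega$ times a real symmetric matrix with eigenvalues in $[-1/r,\ 1/r]$, so
$$\|A_k\| \ \leq \ \frac{1}{6r}. \tag3.2.1$$
The non-zero rows and columns of $A_k$ correspond to the variables of $q_k$. Thus for any $n \times n$ matrix $X$, the product $A_k X$ has at most $r$ non-zero diagonal entries, and
$$\left|\tr (A_k X)\right| \ \leq \ r \|A_k X\|. \tag3.2.2$$
Also, $A_k A_j=0$ unless $q_k$ and $q_j$ share a variable. Let $N_k$ be the set of $j \ne k$ for which they do, so $|N_k| \leq r$. Multiplying (3.1.2) by $A_k$, we get
$$A_k M_S=A_k \biggl( Z_S I + 2 \sum_{j \in S \cap N_k} A_j M_{S-j} \biggr) \quad \text{for} \quad k \notin S. \tag3.2.3$$

We prove by induction on $|S|$ that
$$Z_S \ne 0 \quad \text{and} \quad \|A_k M_S\| \ \leq \ \frac{|Z_S|}{3r} \quad \text{for all} \quad k \notin S. \tag3.2.4$$
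For $S=\emptyset$, we have $Z_S=1$ and $M_S=I$, so (3.2.4) follows from (3.2.1).

Let $S \ne \emptyset$. For every $j \in S$, by (3.1.1), (3.2.2) and the induction hypothesis,
$$\left|Z_S - Z_{S-j}\right| \ \leq \ r \|A_j M_{S-j}\| \ \leq \ \frac{1}{3} |Z_{S-j}|.$$
Therefore,
$$|Z_S| \ \geq \ \frac{2}{3} |Z_{S-j}| \ > \ 0 \quad \text{and} \quad \|A_j M_{S-j}\| \ \leq \ \frac{|Z_{S-j}|}{3r} \ \leq \ \frac{|Z_S|}{2r}.$$
Substituting the last bound and (3.2.1) into (3.2.3), for $k \notin S$ we obtain
$$\|A_k M_S\| \ \leq \ \frac{1}{6r} \left( |Z_S| + 2r \cdot \frac{|Z_S|}{2r}\right) = \frac{|Z_S|}{3r}.$$
This proves (3.2.4). The theorem is the statement that $Z_S \ne 0$ for $S=\{1, \ldots, m\}$.
{\hfill \hfill \hfill} \qed

\remark{(3.3) Remark} We chose $1/6$ for the ease of arithmetic. More generally, suppose that each form involves at most $r$ variables and that $|N_k| \leq c$ for all $k$, where $c \geq 1$. Let $t=\sqrt{r}/(\sqrt{r}+\sqrt{2c})$. If $\|A_k\| \leq t^2/r$ for all $k$, the same induction proves that $Z_S \ne 0$ and $\|A_k M_S\| \leq t|Z_S|/r$ for $k \notin S$, because
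$$\frac{t^2}{r}\left(1+ 2c \cdot \frac{t}{r(1-t)}\right)=\frac{t}{r}.$$
Taking $c=r$, we see that Theorems 1.2 and 1.3 hold for $|\omega| \leq 3-2\sqrt{2} \approx 0.1716$.
\endremark

\head 4. Approximating the expectation \endhead

Let $q_1, \ldots, q_m$ be as in Theorem 1.4. We apply Section 3.2 to the forms $6q_k$ and $\omega=1/6$, and keep its notation. Thus $q_k(x)=x^T A_k x$, and all numbers and matrices below are real.

Let $\KK_k$ be the set of real $n \times n$ matrices $X$ such that $\|X\| \leq 1/(3r)$ and every non-zero row of $X$ corresponds to a variable of $q_k$. As in (3.2.2), we have
$$|\tr X| \ \leq \ \frac{1}{3} \quad \text{and} \quad |\tr (X-Y)| \ \leq \ r\|X-Y\| \quad \text{for} \quad X, Y \in \KK_k.$$

\proclaim{(4.1) Lemma} Let $F(X)=X/(1+\tr X)$. Then for all $X, Y \in \KK_k$ we have
$$\|F(X)\| \ \leq \ \frac{1}{2r} \quad \text{and} \quad \|F(X)-F(Y)\| \ \leq \ \frac{9}{4} \|X-Y\|.$$
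\endproclaim

\demo{Proof} The first inequality holds since $1+\tr X \geq 2/3$. For the second, we write
$$F(X)-F(Y)=\frac{(X-Y) - F(Y) \tr(X-Y)}{1+\tr X}.$$
The norm of the numerator is at most $(3/2)\|X-Y\|$, and the denominator is at least $2/3$.
{\hfill \hfill \hfill} \qed
\enddemo

\subhead (4.2) Proof of Theorem 1.4 \endsubhead
For $m=1$ the expectation is $1+\tr A_1 \geq 5/6$, so we assume that $m \geq 2$. For $k \notin S$, let
$$B(S, k)=\frac{A_k M_S}{Z_S}.$$
By (3.2.4), this matrix is well defined and lies in $\KK_k$. By (3.1.1), we have $Z_S/Z_{S-j}=1+\tr B(S-j, j)$ for $j \in S$. Hence
$$\EE \prod_{k=1}^m (1+q_k)=\prod_{k=1}^m \Bigl(1+\tr B\bigl(\{1, \ldots, k-1\}, k\bigr)\Bigr). \tag4.2.1$$
Each factor on the right is at least $2/3$, so the expectation is positive. Dividing (3.2.3) by $Z_S$, we get
$$B(S, k)=A_k \biggl(I + 2\sum_{j \in S \cap N_k} F\bigl(B(S-j, j)\bigr)\biggr). \tag4.2.2$$

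The algorithm runs this recursion to a limited depth. Namely, for $k \notin S$ we define $B_0(S, k)=0$ and
$$B_{l+1}(S, k)=A_k \biggl(I + 2\sum_{j \in S \cap N_k} F\bigl(B_l(S-j, j)\bigr)\biggr) \quad \text{for} \quad l \geq 0. \tag4.2.3$$
We claim that
$$B_l(S, k) \in \KK_k \quad \text{and} \quad \left\|B_l(S, k)-B(S, k)\right\| \ \leq \ \frac{1}{3r} \left(\frac{3}{4}\right)^l. \tag4.2.4$$
This is clear for $l=0$. Suppose that it holds for some $l$ and all pairs $(S, k)$ with $k \notin S$. The factor $A_k$ in (4.2.3) ensures the condition on the rows of $B_{l+1}(S, k)$, and the first inequality of Lemma 4.1 bounds its norm by $(1+1)/(6r)$. Hence $B_{l+1}(S, k) \in \KK_k$. Subtracting (4.2.2) from (4.2.3) and using the second inequality of Lemma 4.1, we see that the bound on the error gets multiplied by
$$\frac{1}{6r} \cdot 2r \cdot \frac{9}{4}=\frac{3}{4},$$
which proves (4.2.4).

We choose
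$$l=\left\lceil \frac{\ln (m/\epsilon)}{\ln (4/3)} \right\rceil$$
and output the right hand side of (4.2.1) with $B_l$ in place of $B$. By (4.2.4), each factor changes by at most $(1/3)(3/4)^l$ and stays at least $2/3$, so its logarithm changes by at most $(1/2)(3/4)^l$. The logarithm of the product therefore changes by at most $(m/2)(3/4)^l < \epsilon$.

A call to (4.2.3) makes at most $\min\{r, m-1\}=\Delta-1$ further calls. Hence each of the $m$ factors requires at most
$$1+(\Delta-1)+ \ldots + (\Delta-1)^l \ \leq \ \Delta^l$$
calls, of $(mn)^{O(1)}$ operations each. Since $\Delta \geq 2$ and $l=O\bigl(\ln (m/\epsilon)\bigr)$, the total time is $n^{O(1)} (m/\epsilon)^{O(\ln \Delta)}$.
{\hfill \hfill \hfill} \qed

\Refs
\widestnumber\key{AAAAA}

\ref\key{BU10}
\by Y. Bao and A. Ullah
\paper Expectation of quadratic forms in normal and nonnormal variables with applications
\jour Journal of Statistical Planning and Inference
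\vol 140
\yr 2010
\pages 1193--1205
\endref

\ref\key{Ba16}
\by A. Barvinok
\book Combinatorics and Complexity of Partition Functions
\bookinfo Algorithms and Combinatorics, 30
\publ Springer
\publaddr Cham
\yr 2016
\endref

\ref\key{Ba20a}
\by A. Barvinok
\paper Integrating products of quadratic forms
\paperinfo preprint {\tt arXiv:2002.07249}, February version
\yr 2020
\endref

\ref\key{Ba20b}
\by A. Barvinok
\paper Testing systems of real quadratic equations for approximate solutions
\paperinfo preprint {\tt arXiv:2006.09221}
\yr 2020
\endref

\ref\key{Ba26}
\by A. Barvinok
\paper Computing Gaussian and exponential integrals in ${\Bbb R}^n$
\paperinfo preprint {\tt arXiv:2606.23556}
\yr 2026
\endref

\ref\key{B+07}
\by M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali
\paper Simple deterministic approximation algorithms for counting matchings
\inbook Proceedings of the 39th Annual ACM Symposium on Theory of Computing
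\yr 2007
\pages 122--127
\endref

\ref\key{B+10}
\by R. Bissacot, R. Fern\'andez and A. Procacci
\paper On the convergence of cluster expansions for polymer gases
\jour Journal of Statistical Physics
\vol 139
\yr 2010
\pages 598--617
\endref

\ref\key{Do96}
\by R.L. Dobrushin
\paper Estimates of semi-invariants for the Ising model at low temperatures
\inbook Topics in Statistical and Theoretical Physics
\bookinfo American Mathematical Society Translations, Series 2, 177
\yr 1996
\pages 59--81
\endref

\ref\key{Gh96}
\by G.A. Ghazal
\paper Recurrence formula for expectations of products of quadratic forms
\jour Statistics $\&$ Probability Letters
\vol 27
\yr 1996
\pages 101--109
\endref

\ref\key{GK71}
\by C. Gruber and H. Kunz
\paper General properties of polymer systems
\jour Communications in Mathematical Physics
\vol 22
\yr 1971
\pages 133--161
\endref

\ref\key{KP86}
\by R. Koteck\'y and D. Preiss
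\paper Cluster expansion for abstract polymer models
\jour Communications in Mathematical Physics
\vol 103
\yr 1986
\pages 491--498
\endref

\ref\key{PR17}
\by V. Patel and G. Regts
\paper Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials
\jour SIAM Journal on Computing
\vol 46
\yr 2017
\pages 1893--1919
\endref

\ref\key{PR22}
\by V. Patel and G. Regts
\paper Approximate counting using Taylor's theorem: a survey
\paperinfo preprint {\tt arXiv:2212.08143}
\yr 2022
\endref

\ref\key{St81}
\by C.M. Stein
\paper Estimation of the mean of a multivariate normal distribution
\jour The Annals of Statistics
\vol 9
\yr 1981
\pages 1135--1151
\endref

\ref\key{We06}
\by D. Weitz
\paper Counting independent sets up to the tree threshold
\inbook Proceedings of the 38th Annual ACM Symposium on Theory of Computing
\yr 2006
\pages 140--149
\endref

\endRefs
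\enddocument
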